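\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ro}{\mathring R}
\newcommand{\FS}{\mathrm{FS}}

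\begin{document}
\title[Ancient Ricci flows on spheres]{On ancient Ricci flows on spheres without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify, with no symmetry assumption, the Type I ancient Ricci flows on $S^{4n+3}$ that have the same backward limit as an $\Sp(n+1)$-invariant ancient solution. To do so, we compute the index and nullity of the Einstein metrics of Jensen and Ziller in all dimensions. On $S^{11}$ we obtain positively curved ancient solutions with trivial isometry group.
\end{abstract}
\maketitle

A solution of the Ricci flow
$$\frac{\partial}{\partial t}g_t=-2\Ric(g_t)$$
on a closed manifold $M$ is ancient if it is defined for all sufficiently negative $t$. It is of Type I if $|t||\Rm|$ stays bounded as $t\to-\infty$. We say that a closed Einstein manifold $(B,g_B)$, scaled so that $\Ric=\frac12g_B$, is its \emph{backward limit} if $(M,|t|^{-1}g_t)$ converges to $(B,g_B)$ in the Gromov--Hausdorff sense as $t\to-\infty$.

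The basic examples on spheres come from the Hopf fibrations
$$S^1\to S^{2N-1}\to\CP^{N-1},\qquad S^3\to S^{4n+3}\to\HP^n,\qquad S^2\to\CP^{2n+1}\to\HP^n,$$
where $n\ge1$. Shrinking the fibers of the last two produces Jensen's Einstein metric $g_J$ on $S^{4n+3}$ \cite{Je} and Ziller's Einstein metric $g_Z$ on $\CP^{2n+1}$ \cite{Zi}. Sbiti \cite{Sb} classified the $\Sp(n+1)$-invariant ancient solutions on $S^{4n+3}$, some of which had been found in \cite{BKN}. Apart from the two self-similar ones, there are two with backward limit $g_J$, a one-parameter family with backward limit $g_Z$, and the Berger solution, whose backward limit is the Fubini--Study metric $g_\FS$. All are of Type I \cite{BLS}. Existence, symmetries and blow-downs of collapsed solutions on general compact homogeneous spaces were then studied in \cite{PS,KPS,KP}.

The goal of this article is to remove the invariance assumption from Sbiti's classification. For each of the backward limits above, we find all Type I ancient solutions.

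The first step is linear. On an Einstein manifold with $\Ric=\Lambda g$, let $\cS$ be the space of divergence-free symmetric $2$-tensors whose trace has mean zero. Let $E\subset\cS$ be the sum of the eigenspaces of the Lichnerowicz Laplacian $\Delta_L$ with eigenvalue at most $2\Lambda$. These are the unstable and neutral directions of the normalized flow, modulo diffeomorphisms. Write $\cP$ for the space of trace-free Hermitian quaternionic matrices of size $n+1$. It has dimension $n(2n+3)$, and $\Sp(n+1)$ acts on it by conjugation.

\begin{main}\label{A}
For $g_J$ and for $g_Z$, the number $2\Lambda$ is not an eigenvalue of $\Delta_L$ on $\cS$. As representations of the isometry groups, the spaces $E$ are
$$E_J=\begin{cases}\RR\oplus\cP\oplus\HH^2,&n=1,\\ \RR\oplus\cP\oplus\cP\oplus\HH^3,&n=2,\\ \RR\oplus\cP\oplus\cP,&n\ge3,\end{cases}\qquad\qquad E_Z=\RR\oplus\cP .$$
\end{main}

Thus both metrics are hyperbolic fixed points in the space of all metrics. Homogeneous variations detect only the summand $\RR$. Our main result is the following.

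\begin{main}\label{B}
Up to isometry, parabolic scaling and time translation, there are the following bijections.
\begin{enumerate}
\item The Type I ancient solutions on $S^{4n+3}$ with backward limit $g_J$, other than the self-similar one, correspond to the orbits of $\Sp(n+1)\Sp(1)$ on the unit sphere of $E_J$.
\item The Type I ancient solutions on $S^{4n+3}$ with backward limit $(\CP^{2n+1},g_Z)$ correspond to the orbits of $\Sp(n+1)$ on $E_Z$. They form an $(n+1)$-parameter family.
\item For $N\ge3$, the Type I ancient solutions on $S^{2N-1}$ with backward limit $(\CP^{N-1},g_\FS)$ correspond to the $N\times N$ matrices
$$\diag(d_1,\dots,d_{\lfloor N/2\rfloor},0,\dots,0),\qquad d_1\ge\dots\ge d_{\lfloor N/2\rfloor}\ge0 .$$
\end{enumerate}
The isometry group of a solution is the stabilizer of the corresponding point in the isometry group of its backward limit, extended by a circle in cases (2) and (3).
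\end{main}

Sbiti's solutions are the fixed points of $\Sp(n+1)$: two points in (1), a line in (2) and the origin in (3). The only remaining backward limit in his list is the round sphere. There $E=0$, and only the shrinking sphere occurs.

Sbiti observed that his ancient solutions have more symmetry than he had imposed. Theorem \ref{B} shows how far this persists when none is imposed.

\begin{maincor}\label{C}
For $n\ge3$, every solution in (1) is invariant under the Hopf action of $\Sp(1)$. The isometry group of a solution in (2) or (3) contains a group locally isomorphic to $\Sp(1)^{n+1}\times\U(1)$ or $\U(\lceil N/2\rceil)\times\U(1)^{\lfloor N/2\rfloor}$, respectively. On the other hand, $S^{11}$ carries a $16$-parameter family of non-collapsed Type I ancient solutions that have positive sectional curvature and trivial isometry group, and shrink to round points.
\end{maincor}

The closest work without symmetry concerns non-collapsed flows. Choi and Lai \cite{CL} parametrized the ancient solutions that converge exponentially to a compact shrinker by its unstable eigenspace, so the new content of (1) is Theorem \ref{A}. Li \cite{Li} treated slow convergence. He classified the ancient solutions on $\CP^{N-1}$ emerging from $g_\FS$ for odd $N$, and for even $N$ he constructed a solution with a slower, degenerate rate. The projective spaces in Sbiti's theorem have even $N$, and our proof of (3) also yields the full classification on these (Remark \ref{rem}). Cases (2) and (3) are collapsed and lie outside the setting of \cite{CL,Li}.

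For $n=1$, the metrics $g_J$ and $g_Z$ are nearly $\mathrm G_2$ and nearly K\"ahler, and their spectra have been studied with the help of these structures \cite{DNP,NS,Sc}. For $n\ge2$, instability was known (see \cite{WW}), but to our knowledge the index and nullity were not.

We do not treat Type II solutions or other backward limits. Among the latter is the non-round $\mathrm{Spin}(9)$-invariant Einstein metric on $S^{15}$, for which Lemma \ref{curv} fails.

The paper is organized as follows. Section 1 fixes notation and describes the Einstein metrics. In Section 2 we show that a flow which collapses a circle is invariant under it, and we reduce the classification to an ODE. Section 3 contains the proof of Theorem \ref{A}, and Section 4 those of Theorem \ref{B} and Corollary \ref{C}.

\section{Preliminaries}

All Laplacians are non-negative operators, and $\|\cdot\|$ is the $L^2$ norm unless indicated otherwise. Let $(B,g)$ be closed with $\Ric=\Lambda g$, $\Lambda>0$, and let $\Gamma$ be its isometry group. Then
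$$\Delta_L=\nabla^*\nabla+2\Lambda-2\Ro,\qquad (\Ro h)(X,Y)=\sum_ih(R(e_i,X)Y,e_i),\qquad \Ro g=\Lambda g .$$
This operator commutes with the divergence $\delta$, the trace and the Hessian. Trace-free and divergence-free tensors are called TT. The space $\cS$ is the sum of the TT tensors and of the tensors
\begin{equation}\label{conf}
\nabla^2f+(\lambda-\Lambda)fg,\qquad \Delta f=\lambda f,\quad\lambda>0 .
\end{equation}
The tensor \eqref{conf} has eigenvalue $\lambda$, and it vanishes only for first eigenfunctions on a round sphere (see \cite{Be,CH}).

By Ebin's slice theorem \cite{Eb}, every metric near $g$ becomes, after a diffeomorphism and a scaling, $g+h$ with $h\in\cS$ small, and $h$ is unique up to $\Gamma$. Moreover, the isometry group of a nearby metric is conjugate to a subgroup of $\Gamma$ by a diffeomorphism near the identity.

Let $\cD h$ be the symmetrization of $\nabla h$. Commuting derivatives gives Koiso's identity \cite{Ko}
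\begin{equation}\label{koiso}
3\langle\cD h,\cD h'\rangle_{L^2}=\langle h,(\Delta_L-4\Lambda+4\Ro)h'\rangle_{L^2}\qquad\text{if }\delta h=0 .
\end{equation}
In particular, for such $h$,
\begin{equation}\label{koiso2}
\langle(\Delta_L-2\Lambda)h,h\rangle_{L^2}=3\|\cD h\|^2+\langle(2\Lambda-4\Ro)h,h\rangle_{L^2}.
\end{equation}

For $g_\FS$ on $\CP^{N-1}$, $N\ge3$, with holomorphic curvature $4$, we have $\Lambda=2N$, and $\Ro$ has eigenvalues $2$ and $-4$ on trace-free tensors. So $\Delta_L>2\Lambda$ on TT tensors. The first eigenvalue on functions is $2\Lambda$. Hence $E$ is the space of trace-free Hermitian $N\times N$ matrices, and all of it is neutral.

\subsection{The metrics of Jensen and Ziller}
We treat both metrics at once. Let $k=3$ for $g_J$ and $k=2$ for $g_Z$, and put $m=4n$ and $\gamma=4-k$. Normalize $\HP^n$ so that $1\le\sec\le4$. Our metric $g=g_\cV+g_\cH$ is obtained from the round or the Fubini--Study metric by multiplying the vertical part by
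$$\tau=\frac1{2n+3}\quad(k=3),\qquad\tau=\frac1{n+1}\quad(k=2).$$
The fibers are totally geodesic $k$-spheres of curvature $\gamma^2/\tau$, and
\begin{equation}\label{num}
\Lambda=4n+8-2k\tau,\qquad(m+2k)\tau=2\gamma .
\end{equation}

Below, $U,V$ are vertical and $X,Y$ are horizontal. Define $J_U$ by $(\nabla_XU)^\cH=\sqrt\tau J_UX$. It lies in the span of the quaternionic structure $I_1,I_2,I_3$, and $J_U^2=-|U|^2$. For an orthonormal vertical frame $U_\alpha$, put $J_\alpha=J_{U_\alpha}$. O'Neill's formulas \cite[Ch.~9]{Be} give
\begin{equation}\label{oneill}
\begin{gathered}
\sec(X,Y)=1+3\sum_i\langle I_iX,Y\rangle^2-3\tau\sum_\alpha\langle J_\alpha X,Y\rangle^2\quad(X,Y\text{ orthonormal}),\\
R(U,V)X=(\tau-\gamma)[J_U,J_V]X,\qquad R(U,X)V=\tfrac12R(U,V)X-\tau\langle U,V\rangle X .
\end{gathered}
\end{equation}
Components of $R$ with an odd number of horizontal arguments vanish.

Let $W(X)$ be the symmetric tensor whose only non-zero block is $W(X)(U,Y)=\langle J_UX,Y\rangle$. Then
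\begin{equation}\label{dgv}
\nabla_Ug_\cV=0,\qquad\nabla_Xg_\cV=\sqrt\tau\,W(X),\qquad|W(X)|^2=2k|X|^2 .
\end{equation}

The isometry group is $\Gamma=\Sp(n+1)\Sp(1)$ for $k=3$. For $k=2$ it is generated by $\Sp(n+1)$ and the antipodal map of the fibers. These are the isometries of the standard metrics that preserve the fibration, and Lemma \ref{curv} will show that every isometry of $g$ preserves it.

The functions split into inequivalent irreducible $\Gamma$-modules $H_{j,r}$. These consist of spherical harmonics of degree $j$ whose restrictions to the $S^3$ fibers have degree $r$. Here $0\le r\le j$ and $j\equiv r\pmod2$. For $k=2$, we take $r$ even and keep only the circle-invariant harmonics. The eigenvalue on $H_{j,r}$ is (see \cite{BLP})
\begin{equation}\label{spec}
\lambda=j(j+4n+2)+(\tau^{-1}-1)r(r+2).
\end{equation}
We have $H_{2,0}\cong\cP$ and, for $k=3$, $H_{1,1}\cong\HH^{n+1}$.

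\section{General Results}

Let $g_t$ be a Type I ancient solution on $M$ with simply connected backward limit $(B,g_B)$ of dimension $d\ge3$. Put $\hat g(\sigma)=e^\sigma g_{-e^{-\sigma}}$. By Shi's estimates, all derivatives of the curvature of $\hat g(\sigma)$ are bounded as $\sigma\to-\infty$. If $\dim M=d$, it follows that $\hat g(\sigma)$ converges smoothly to $g_B$ modulo diffeomorphisms.

Suppose now that $\dim M=d+1$, so that $\Vol\hat g(\sigma)\to0$. Generators of circle actions are normalized to have period $2\pi$. On a closed manifold with bounded curvature, every Killing field satisfies
\begin{equation}\label{kill}
\max|\nabla X|\le C\max|X|,
\end{equation}
as one sees by integrating $\nabla^2X=\Rm*X$ along geodesics.

\begin{lem}\label{length}
There are $\eta,C>0$ with the following property for all $\sigma\ll0$. Suppose that $\|\tilde g-\hat g(\sigma)\|_{C^2}\le\eta$, and that $X$ generates a free $\tilde g$-isometric circle action with $\max|X|\le\eta$. Then
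$$C^{-1}\Vol\hat g(\sigma)\le|X|\le C\Vol\hat g(\sigma).$$
\end{lem}
\begin{proof}
The quotient has curvature bounded below, by O'Neill's formula, and is Gromov--Hausdorff close to $B$. By volume convergence \cite{Co} and the Bishop--Gromov inequality, its balls of radius $r\le1$ have volume at least $r^d/C$. By \eqref{kill}, $|X|\ge\frac12\max|X|$ on a ball of definite radius. Since $\Vol\tilde g$ is the integral of $2\pi|X|$ over the quotient, the upper bound follows.

The injectivity radius of $\tilde g$ is at least $\Vol\tilde g/C$ by Cheeger's estimate \cite{HK}. A much shorter orbit would lie in a small convex ball, and its center of mass would be a fixed point. This gives the lower bound.
\end{proof}

A circle-invariant metric has the form $\check g+e^{2u}\theta^2$, where $\theta$ is a connection with curvature $F=d\theta$. Put $F^2_{ab}=F_{ac}F_b{}^c$ and $|F|^2=\tr F^2$. The Ricci flow reads (see \cite{Lo})
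\begin{equation}\label{KK}
\begin{aligned}
\partial_t\check g&=-2\Ric(\check g)+2\nabla^2u+2\,du\otimes du+e^{2u}F^2,\\
\partial_tu&=-\Delta u+|du|^2-\tfrac14e^{2u}|F|^2,\qquad\partial_t\theta=-e^{-3u}\delta(e^{3u}F).
\end{aligned}
\end{equation}

The proof of the next result improves an approximate symmetry step by step, an idea familiar from Brendle's work \cite{Br}. See \cite{KPS} for toral symmetries of homogeneous solutions.

\begin{thm}\label{circle}
If $\dim M=d+1$, then $g_t$ is invariant under a free circle action whose orbits have length $o(\sqrt{|t|})$. This action is unique up to orientation. For the rescaled metrics $\hat g(\sigma)$, the quotient metric converges smoothly to $g_B$ modulo diffeomorphisms, and $du$ and $e^uF$ converge smoothly to zero.
\end{thm}
\begin{proof}
We use two known facts. The first comes from the fibration and symmetrization theorems \cite{Fu,CFG} and the simple connectivity of $B$. For $\sigma\ll0$ there are a free circle action and an invariant metric $\bar g$ such that $\|\bar g-\hat g(\sigma)\|_{C^0}$ and the lengths of the orbits tend to zero as $\sigma\to-\infty$.

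The second is the stability of the Ricci--DeTurck flow around a background of bounded curvature (see \cite{Si} and \cite[App.~A]{BK}). It rests on the maximum principle and interior estimates, and needs no injectivity radius bound. There is $\epsilon_0>0$ such that, if $\|\bar g-\hat g(\sigma)\|_{C^0}=\epsilon\le\epsilon_0$, then the rescaled Ricci flow from $\bar g$ exists for unit time, and a pullback $\tilde g$ of its final metric satisfies
$$\|\tilde g-\hat g(\sigma+1)\|_{C^j}\le C_j\epsilon\quad\text{for all }j .$$
We may assume that $C_2\epsilon_0\le\eta$.

Suppose in addition that $\bar g$ is invariant under a free circle action with $\max|X|\le\eta/4$. Under the Ricci flow a Killing field satisfies $(\partial_t+\Delta)|X|^2=-2|\nabla X|^2$. So $\tilde g$ is invariant under a free action with generator $\tilde X$, where $\max|\tilde X|\le e^{1/2}\eta/4$. Lemma \ref{length} improves this to $|\tilde X|\le C\Vol\hat g(\sigma+1)$.

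Let $\bar g'$ be the average of $\hat g(\sigma+1)$ over the new action, and put $h=\hat g(\sigma+1)-\tilde g$. Then $\hat g(\sigma+1)-\bar g'$ is the difference between $h$ and its average. By \eqref{kill},
$$\|\hat g(\sigma+1)-\bar g'\|_{C^0}\le C\|\cL_{\tilde X}h\|_{C^0}\le C\max|\tilde X|\,\|h\|_{C^1}\le C\Vol\hat g(\sigma+1)\,\epsilon\le\epsilon/2$$
if $\sigma\ll0$. Hence $(\bar g',\tilde X)$ satisfies the same hypotheses at time $\sigma+1$, with $\epsilon$ halved.

Fix $\sigma\ll0$, and iterate from time $\sigma-i$ up to time $\sigma$. As $i\to\infty$, the resulting invariant metrics $\tilde g$ converge smoothly to $\hat g(\sigma)$. By Ebin's theorem, $\hat g(\sigma)$ admits a free isometric circle action whose generator satisfies $|X|\le C\Vol\hat g(\sigma)$.

For uniqueness, let $X'$ generate another such action with $\max|X'|\le\eta$. It also satisfies the bounds of Lemma \ref{length}. The Killing field $Y=[X,X']$ has zero average over the action of $X$. Therefore
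$$\max|Y|\le2\pi\max|[X,Y]|\le C\max|X|\max|Y|,$$
and $Y=0$. Thus $X'$ descends to a small $2\pi$-periodic Killing field $\check X$ on the quotient by $X$. This quotient has bounded curvature and injectivity radius bounded below, by Lemma \ref{length} and its proof. So $\check X$ vanishes at the center of mass of an orbit. There $\exp(2\pi\nabla\check X)=\mathrm{Id}$ and $\nabla\check X$ is small, which forces $\nabla\check X=0$ and hence $\check X\equiv0$. The Killing field $X'$ is then a multiple of $X$, necessarily a constant one, and $X'=\pm X$. The isometry group does not change along the flow \cite{Kot}, so uniqueness also shows that the action is independent of $\sigma$.

By Lemma \ref{length} and the Killing equation, $|\nabla^jX|\le C_j|X|$. Hence $du$, $e^uF$ and the curvature of the quotient are bounded with all derivatives, and the quotients converge smoothly to $g_B$ modulo diffeomorphisms. By \eqref{KK}, the volume of the rescaled quotient has $\sigma$-derivative
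$$\int\Big(\frac d2-\mathrm{scal}+|du|^2+\frac12e^{2u}|F|^2\Big).$$
The volume converges and $\mathrm{scal}\to d/2$. So the integral of the last two terms over a unit time interval tends to zero. Since their derivatives in space and time are bounded, the last claim follows.
\end{proof}

We now reduce the classification to an ODE. We consider two situations. In the \emph{non-collapsed case}, $M=B$ and $\hat E=E$. In the \emph{collapsed case}, $M=S^{2N-1}$, $B=\CP^{N-1}$ with an Einstein metric $g_B$, and $\hat E=E\oplus\RR$. The additional coordinate $\varphi$, on which $\Gamma$ acts trivially, will measure the length of the circle. Treating a collapsed limit as a fixed point of an extended system follows \cite{PS}; for the use of invariant manifolds in Ricci flow, see \cite{GIK,Li}.

\begin{thm}\label{reduce}
There is a $\Gamma$-equivariant $C^5$ vector field near $0\in\hat E$, which vanishes at $0$ and has the following properties.
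\begin{enumerate}
\item Its linearization is $1-\Delta_L$ on $E$. In the collapsed case, $\varphi'=(\frac12+o(1))\varphi$ near $0$.
\item Type I ancient solutions on $M$ with backward limit $B$, up to isometry, scaling and time translation, correspond bijectively to $\Gamma$-classes of trajectories that tend to $0$ as $\sigma\to-\infty$. In the collapsed case we require $\varphi>0$.
\item The isometry group of a solution is the stabilizer in $\Gamma$ of a point on its trajectory, extended by a circle in the collapsed case.
\end{enumerate}
\end{thm}
\begin{proof}
We treat the collapsed case. For the other one, set $v=b=\varphi=0$ below.

By Theorem \ref{circle}, a solution is given by a triple $(\check g,u,F)$ on $B$. The Euler class is a generator, since $M$ is simply connected. We orient the circle so that $F$ is cohomologous to a fixed $g_B$-harmonic form $F_B$. As $B$ is simply connected, the triple determines the metric on $M$ up to a gauge transformation. After a time-dependent scaling and diffeomorphism, write
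$$\check g=g=g_B+h,\qquad e^u=\varphi e^v,\qquad\varphi F=G=\varphi F_B+db .$$
Here $h\in\cS$, the function $v$ has mean zero, $b$ is coclosed and $\varphi$ is a positive number. Means and coclosedness refer to $g_B$. Theorem \ref{circle} says that $\Phi=(h,v,b,\varphi)$ tends smoothly to zero. In the rescaled time variable, which we again call $\sigma$, \eqref{KK} becomes
\begin{equation}\label{system}
\begin{aligned}
h'&=-2\Ric(g)+2\nabla^2v+2\,dv\otimes dv+e^{2v}G^2+cg+\cL_Yg,\\
v'&=a-\bar a,\qquad\varphi'=\bar a\varphi,\qquad b'=\bar ab+\Pi\big(\iota_YG-e^{-3v}\delta_g(e^{3v}G)\big).
\end{aligned}
\end{equation}
Here $a=-\Delta_gv+|dv|^2-\frac14e^{2v}|G|^2+\frac c2+Y(v)$, its mean is $\bar a$, and $\Pi$ is the projection onto coclosed forms.

Correcting the diffeomorphisms by a curve in $\Gamma$, we can take $Y$ orthogonal to the Killing fields of $g_B$. The vector field $Y$ and the number $c$ are then determined by the condition $h'\in\cS$. Indeed, the complement of $\cS$ consists of the tensors $\cL_Yg_B+cg_B$, so this linear equation for $(Y,c)$ is invertible at $h=0$ and therefore nearby. At $\Phi=0$ we have $Y=0$ and $c=1$.

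Thus \eqref{system} is an autonomous equation $\Phi'=L\Phi+\mathcal N(\Phi)$, defined for all small real $\varphi$. The map $\mathcal N$ is smooth from the little H\"older space $h^{l+2,\alpha}$ to $h^{l,\alpha}$, for any $l\ge3$, and vanishes to second order. The linear part is
$$L(h,v,b,\varphi)=\big((1-\Delta_L)h,\ -\Delta v,\ (\tfrac12-\delta d)b,\ \tfrac12\varphi\big),$$
since the term $\nabla^2v$ is absorbed by $Y$. By Bochner's formula, $\delta d\ge1$ on coclosed $1$-forms. So $\hat E$ is the non-negative spectral subspace of the self-adjoint elliptic operator $L$. The system is $\Gamma$-equivariant, provided that an isometry which reverses $F_B$ also reverses the sign of $b$.

The operator $L$ has continuous maximal regularity in little H\"older spaces. The center-unstable manifold theorem (\cite{DL}, \cite[\S9.2]{Lu}) therefore provides a locally invariant $C^5$ graph over a neighborhood of $0\in\hat E$, tangent to $\hat E$. It attracts every solution at a uniform exponential rate for as long as that solution stays near $0$. In particular, it contains a tail of every solution that tends to $0$ as $\sigma\to-\infty$. If the cutoff in its construction is $\Gamma$-invariant, so is the graph. The restriction of \eqref{system} to the graph is the required vector field.

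Conversely, a trajectory tending to $0$ with $\varphi>0$ gives a solution of \eqref{system}, which is smooth by parabolic regularity. Undoing the diffeomorphisms and the scaling gives a solution of \eqref{KK}, hence a Ricci flow on $M$. Since $c\to1$, it is ancient, and the scale factor is asymptotic to $|t|$. Since $\Phi\to0$, it is of Type I and has backward limit $B$.

Finally, an isometry between two solutions intertwines their circle actions up to orientation, by uniqueness. It therefore descends to $B$, where it lies in $\Gamma$ by the slice theorem. Every element of $\Gamma$ that matches the data $\Phi$ lifts to an isometry, unique up to the circle. This proves (2) and (3).
\end{proof}

\section{Linearized Ricci Flow on Spheres and Projective Spaces}

We now prove Theorem \ref{A}, using the notation of Section 1.1. The idea is that the curvature term in \eqref{koiso2} is negative in only one direction,
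$$h_0=\frac{mg_\cV-kg_\cH}{\sqrt{km(m+k)}},\qquad|h_0|=1 .$$
So an unstable tensor is controlled by a single function, its component along $h_0$. That $h_0$ is a Killing tensor and is destabilizing is known; see \cite{HMS,WW}.

\begin{lem}\label{curv}
On trace-free tensors, $2\Lambda-4\Ro$ has the eigenvalue $-\ell$ on $h_0$ and the eigenvalue $\ell'$ on the tensors $W(X)$, where
$$\ell=8(n+k-2)>0,\qquad\ell'=8(n-1)+8(k-1)\tau>0 .$$
It is positive definite on the orthogonal complement of these tensors.
\end{lem}
\begin{proof}
We read off $\Ro$ from \eqref{oneill}. First, $\Ro g_\cV=(\Lambda-m\tau)g_\cV+k\tau g_\cH$. Hence $\Ro h_0=(\Lambda-(m+k)\tau)h_0$, and \eqref{num} gives the value $-\ell$. On trace-free vertical tensors, $\Ro=-\gamma^2/\tau<0$.

A mixed tensor is given by $k$ horizontal vectors $w_\alpha$, and
$$(\Ro w)_\alpha=3(\tau-\gamma)\sum_{\beta\ne\alpha}J_\alpha J_\beta w_\beta-\tau w_\alpha .$$
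For $w_\alpha=J_\alpha X$, the eigenvalue is $3(k-1)(\gamma-\tau)-\tau=6-(3k-2)\tau$, which gives $\ell'$. On the complement, where $\sum_\beta J_\beta w_\beta=0$, it is $2\tau-3\gamma<0$.

For a trace-free horizontal tensor $q$,
\begin{equation}\label{Rq}
\Ro q=-q+3\sum_iI_iqI_i^{-1}-3\tau\sum_\alpha J_\alpha qJ_\alpha^{-1}.
\end{equation}
Tensors $q\ne0$ that commute with all $I_i$ exist only for $n\ge2$. On them $\Ro=8-3k\tau$, so $2\Lambda-4\Ro=8(n-2)+8k\tau>0$. On their complement, $\Ro\le-4+3k\tau<0$.
\end{proof}

By \eqref{dgv}, $\cD h_0=0$ and $\delta h_0=0$. So \eqref{koiso} gives
\begin{equation}\label{h0}
(\Delta_L-4\Lambda+4\Ro)h_0=0,\qquad\Delta_Lh_0=4(m+k)\tau h_0=(2\Lambda-\ell)h_0 .
\end{equation}
Let $E^{TT}$ be the space of TT tensors in $E$.

\begin{lem}\label{low}
The equivariant map $h\mapsto f=\langle h,h_0\rangle$ is injective on $E^{TT}$. Its image lies in the sum of $H_{0,0}$, $H_{2,0}$ and, for $k=3$, $H_{1,1}$.
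\end{lem}
\begin{proof}
Injectivity follows from \eqref{koiso2} and Lemma \ref{curv}. The image is a sum of modules $H_{j,r}$. So suppose that $h\in E^{TT}$ has $f\in H_{j,r}$, with $\|f\|=1$ and eigenvalue $\lambda>0$. Let $h_W$ be the component of $h$ along the tensors $W(X)$. Then \eqref{koiso2} gives
\begin{equation}\label{upper}
3\|\cD h\|^2+\ell'\|h_W\|^2\le\ell .
\end{equation}

To bound the left side from below, we test $\cD h$ against $\cD(fh_0)$. Write $\lambda=\lambda_\cV+\lambda_\cH$, where the summands are the squared norms of the vertical and horizontal gradients of $f$. By \eqref{dgv}, $\nabla_Uh_0=0$, and $\nabla_Xh_0$ is a multiple of $W(X)$ of norm $\omega|X|$, where $\omega^2=2\tau(m+k)/m$. By \eqref{koiso} and \eqref{h0},
$$3\langle\cD h,\cD(fh_0)\rangle_{L^2}=\langle h,\lambda fh_0-2\nabla_{\nabla f}h_0\rangle_{L^2}\ge\lambda-2\omega\sqrt{\lambda_\cH}\,\|h_W\| .$$
As $\cD(fh_0)$ is the symmetrization of $df\otimes h_0$,
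$$3\|\cD(fh_0)\|^2=\lambda+2\|h_0\nabla f\|^2=\lambda+\frac{2m}{k(m+k)}\lambda_\cV+\frac{2k}{m(m+k)}\lambda_\cH .$$
The Cauchy--Schwarz inequality and \eqref{upper} now give
$$\lambda^2\le\ell\Big(3\|\cD(fh_0)\|^2+\frac{4\omega^2}{\ell'}\lambda_\cH\Big).$$
Hence $\lambda\le(1+\mu)\ell$, where
$$\mu=\max\Big\{\frac{2m}{k(m+k)},\ \frac{2k}{m(m+k)}+\frac{m+k}{m\,((n-1)\tau^{-1}+k-1)}\Big\}.$$

On the modules not listed in the lemma, \eqref{spec} gives
\begin{equation}\label{gap}
\lambda\ge\min\{16n+24,\,18n+21\}\quad(k=3),\qquad\lambda\ge16n+8\quad(k=2).
\end{equation}
For $n\ge2$ we have $\mu<1$, while \eqref{gap} gives $\lambda>2\ell$. For $n=1$ and $k=3$, we have $(1+\mu)\ell=234/7<39$. For $n=1$ and $k=2$, we have $(1+\mu)\ell=64/3<24$. So none of these modules occurs.
\end{proof}

\begin{lem}\label{TT}
We have $E^{TT}\cong\RR\oplus\cP$ if $k=3$ and $n\ge2$, and $E^{TT}=\RR h_0$ otherwise. The eigenvalue $2\Lambda$ does not occur on TT tensors.
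\end{lem}
\begin{proof}
By Lemma \ref{low} and \eqref{h0}, the trivial module contributes exactly $\RR h_0$. For the other two modules we count multiplicities by Frobenius reciprocity. Up to a finite kernel, the isotropy group is $\Sp(n)\times K$, where $K=\Sp(1)$ for $k=3$, and $K$ is the normalizer of $\U(1)$ in $\Sp(1)$ for $k=2$. Let $\cP'$ be the space of trace-free Hermitian quaternionic matrices of size $n$, which is zero for $n=1$. The symmetric square of the isotropy representation $\cV\oplus\HH^n$ contains $\RR$ twice, $\HH^n$ and $\cP'$ once each, and no copy of $\cV$. All these representations are of real type.

The module $H_{1,1}$ restricts to $\RR\oplus\cV\oplus\HH^n$. So it occurs three times among symmetric tensors, twice among vector fields and once among functions. On these copies the map $(Y,f)\mapsto\cL_Yg+fg$ is injective. Indeed, the conformal fields of a non-round closed Einstein manifold are Killing, and the Killing fields form the adjoint representation. Hence there is no TT tensor of type $H_{1,1}$.

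The module $H_{2,0}$ restricts to $\RR\oplus\HH^n\oplus\cP'$. Its elements $f$ are the first eigenfunctions of $\HP^n$, with $\lambda=8(n+1)$. The trace-free Hessian $q$ of $f$ on $\HP^n$ commutes with the $I_i$, and by Bochner's formula
$$\|q\|^2=\lambda z\|f\|^2,\qquad z=\lambda-(4n+8)-\frac\lambda m=\frac{2(2n+1)(n-1)}n .$$
By the count above, the isotypic component is spanned by the tensors $fg_\cV$, $fg_\cH$, $W(\nabla f)$ and $q$, and $\Delta_L$ preserves their span for each $f$. The module occurs only once among vector fields. So its TT part is isomorphic to the quotient by the eigentensors $fg$ and
$$\nabla^2f=q-\frac\lambda mfg_\cH+\sqrt\tau\,W(\nabla f).$$
In this quotient, $\sqrt\tau\,W(\nabla f)\equiv-q-\frac\lambda mfg_\cV$. From \eqref{dgv} and \eqref{h0},
\begin{align*}
\Delta_L(fg_\cV)&=\lambda fg_\cV-2\sqrt\tau\,W(\nabla f)+4\tau f(mg_\cV-kg_\cH)\\
&\equiv\Big(\lambda+4(m+k)\tau+\frac{2\lambda}m\Big)fg_\cV+2q .
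\end{align*}
By \eqref{num}, $2\Lambda=\lambda+8-4k\tau$. So the first diagonal entry of $\Delta_L-2\Lambda$ is
$$a_{11}=8(\gamma-1)+2\lambda/m>0 .$$
For $n=1$ we have $q=0$, and $a_{11}$ is the only eigenvalue.

Let $n\ge2$. The tensor $q$ is pulled back from the base and commutes with the $J_\alpha$. Hence $\nabla_Uq=0$, and the mixed part of $\nabla q$ has squared norm $2k\tau|q|^2$. Compared with the base, $\Lambda$ is smaller by $2k\tau$ and, by \eqref{Rq}, the eigenvalue of $\Ro$ on $q$ is smaller by $3k\tau$. On the base, $q$ is an eigentensor with eigenvalue $\lambda$. Therefore
$$\langle\Delta_Lq,q\rangle_{L^2}=(\lambda+2k\tau-4k\tau+6k\tau)\|q\|^2=(\lambda+4k\tau)\|q\|^2 .$$
By self-adjointness, $\Delta_Lq$ is orthogonal to $fg_\cV$ and $fg_\cH$, and its product with $\nabla^2f$ is $\lambda\|q\|^2$. Since $\|W(\nabla f)\|^2=2k\lambda\|f\|^2$, this determines the last coefficient:
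$$\Delta_Lq=(\lambda+4k\tau)q-2z\sqrt\tau\,W(\nabla f)\equiv(\lambda+4k\tau+2z)q+\frac{2z\lambda}mfg_\cV .$$
So $a_{22}=8k\tau-8+2z$, and the determinant of $\Delta_L-2\Lambda$ on the quotient is
$$a_{11}a_{22}-\frac{4z\lambda}m=\begin{cases}-64(n+1)/(2n+3),&k=3,\\ 64n(n-1)/(n+1),&k=2.\end{cases}$$
For $k=3$ there is one negative and one positive eigenvalue. For $k=2$ the determinant and $a_{11}$ are positive, hence so is $a_{22}$, and both eigenvalues are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
It remains to add the tensors \eqref{conf}. On $H_{2,0}$ we have $\lambda=8n+8<2\Lambda$. On $H_{1,1}$ we have $\lambda=10n+9$, while $2\Lambda=8n+16-12/(2n+3)$. So $\lambda<2\Lambda$ for $n\le2$ and $\lambda>2\Lambda$ for $n\ge3$. On all other non-trivial modules $\lambda>2\Lambda$, by \eqref{gap}. Together with Lemma \ref{TT}, this proves the theorem.
\end{proof}

\section{Ancient Solutions}

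The first two parts of Theorem \ref{B} now follow quickly.

\begin{proof}[Proof of Theorem \ref{B}, (1) and (2)]
By Theorem \ref{A}, the linearization of the vector field in Theorem \ref{reduce} is symmetric and positive definite on $\hat E$. So every trajectory near $0$ tends to $0$ as $\sigma\to-\infty$, and every non-constant one meets a fixed small sphere exactly once. This proves (1).

In case (2) we keep the hemisphere $\varphi>0$. It projects equivariantly onto an open ball in $E_Z$, which we identify radially with $E_Z$. The antipodal map of the fibers acts trivially on $E_Z$, so the orbits of $\Gamma$ are those of $\Sp(n+1)$. Diagonalizing the component in $\cP$ gives $n+1$ parameters.
\end{proof}

For $B=\CP^{N-1}$ with the metric $g_\FS$, the space $E$ of trace-free Hermitian matrices is neutral, and we need the non-linear terms. Write the reduced equation for $A\in E$ as $A'=Z(\varphi,A)$. For even $N$, let $A_*=\diag(1,\dots,1,-1,\dots,-1)\in E$.

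The quadratic term below comes from Kr\"oncke's instability theorem \cite{Kr} and appears in \cite{Li}. The cubic term is related to the obstruction of Li and Zhang \cite{LZ} and to the slow solution of \cite{Li}. We need its sign, and we give a direct proof.

\begin{lem}\label{jet}
After multiplying the coordinate $A$ by a non-zero constant,
$$Z(0,A)=A^2-\frac{\tr A^2}N\,\mathrm{Id}+O(|A|^3).$$
If $N$ is even, then $Z(0,sA_*)=\kappa s^3A_*+O(s^4)$ with $\kappa>0$.
\end{lem}
\begin{proof}
The Taylor coefficients of $Z$ are determined recursively by the invariance of the graph. So we may compute them in the invariant subsystem $v=b=\varphi=0$, which is the Ricci flow on $B$. Let $g_A$ be the metric on its center manifold over $A$. By equivariance, $Z(0,A)$ has the stated form up to the coefficient of the quadratic term, and $Z(0,sA_*)$ is a multiple of $A_*$.

Perelman's entropy $\nu$ is smooth near $g_B$ \cite{SW,Kr}. Its gradient, for the weighted $L^2$ product, is a positive multiple of the projection of $-\Ric$ orthogonal to the metric and its Lie derivatives. The velocity of our flow has the same projection as $-2\Ric$. Hence $\nabla\nu(g_A)=O(|Z|)$, and the function $A\mapsto\nu(g_A)$ has gradient $c_0Z+O(|A||Z|)$ with $c_0>0$. Also, $D^2\nu\le0$ at $g_B$, because $\Delta_L\ge2\Lambda$ on $\cS$.

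Let $\tilde g_s$ be any smooth curve of metrics through $g_B$ whose velocity projects to $A\in E\subset\cS$. Moved into the slice, it has the form $g_{sA}+s^2h+O(s^3)$, so
\begin{equation}\label{compare}
\nu(\tilde g_s)=\nu(g_{sA})+\tfrac12s^4D^2\nu(h,h)+O\big(s^2|Z(0,sA)|+|s|^5\big).
\end{equation}
By \cite{Kr}, there is a first eigenfunction $f$ for which $\nu((1+sf)g_B)$ has a non-zero cubic term. By \eqref{compare}, the quadratic coefficient of $Z$ is non-zero, and we normalize it to be $1$. To prove $\kappa>0$, it is enough by \eqref{compare} to find one curve in the direction $\pm A_*$ along which $\nu$ has a positive quartic term.

Let $N=2n+2$ and $m=4n$. Scale $g_\FS$ to have holomorphic curvature $4$, so that $\Lambda=4(n+1)$. Then
$$g_\FS=dr^2+\sin^2r\cos^2r\,\vartheta^2+\sin^2r\,g_1+\cos^2r\,g_2,\qquad0<r<\pi/2 .$$
Here $g_1,g_2$ are the Fubini--Study metrics of two copies of $\CP^n$, and $d\vartheta$ is twice the difference of their K\"ahler forms. The function $x=\cos2r$ is the first eigenfunction belonging to $\pm A_*$, and $|\nabla x|^2=4(1-x^2)$. Consider the smooth metrics
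\begin{gather*}
\tilde g_s=e^{2w}\big(dr^2+\sin^2r\cos^2r\,\vartheta^2+e^{2\alpha}\sin^2r\,g_1+e^{2\beta}\cos^2r\,g_2\big),\\
w=sx+2s^2x^2+w_0,\qquad\alpha=s^2x(1-x),\qquad\beta=-s^2x(1+x),
\end{gather*}
where the constant $w_0$ only changes the scale. Removing the constraint from the definition of $\nu$ shows that $e^{\nu(\tilde g_s)}$ is a fixed positive multiple of the critical value, in $f$ and $w_0$, of
$$\mathcal J=\int\big(\mathrm{scal}+|\nabla f|^2+2\Lambda f-m\Lambda\big)e^{-f}\,d\mathrm{vol}_{\tilde g_s}.$$
By symmetry, $f$ is a function of $x$.

Put $\psi=2n(\alpha+\beta)=-ms^2x^2$ and $f=\chi+mw+\psi$. An orbit metric $c^2\vartheta^2+a^2g_1+b^2g_2$ has scalar curvature $4n(n+1)(a^{-2}+b^{-2})-2nc^2(a^{-4}+b^{-4})$. The formulas for cohomogeneity one metrics and for conformal changes give, after integration by parts,
\begin{align*}
\mathcal J=\int\Big[&e^{-\chi}\big((m+2)\Lambda+|\nabla\chi|^2-2\langle\nabla(\chi+\psi),\nabla w\rangle-m|\nabla w|^2+\mathcal U\big)\\
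&+\Lambda e^{2w-\chi}(2\chi+2\psi+2mw-m)\Big].
\end{align*}
Norms and volume now refer to $g_\FS$, and
\begin{align*}
\mathcal U={}&4n(n+1)\Big(\frac{e^{-2\alpha}-1}{\sin^2r}+\frac{e^{-2\beta}-1}{\cos^2r}\Big)-2n\big((e^{-4\alpha}-1)\cot^2r+(e^{-4\beta}-1)\tan^2r\big)\\
&-4n(\alpha_r\cot r-\beta_r\tan r)-2n(\alpha_r^2+\beta_r^2)\\
={}&4ms^2(1-x^2)+4ms^4\big(6x^4+(2n-3)x^2-1\big)+O(s^6).
\end{align*}

At $s=0$, the critical point $(\chi,w_0)=(0,0)$ is non-degenerate, with quadratic form $\int(|\nabla\chi|^2-\Lambda\chi^2+4\Lambda\chi w_0+2m\Lambda w_0^2)$. Since $\Delta x=2\Lambda x$, it does not move to first order in $s$. So write $\chi=s^2\zeta$ and $w_0=s^2y$. The terms of order $s$, $s^2$ and $s^3$ in $\mathcal J$ vanish. The coefficient of $s^4$ is the integral of
\begin{multline*}
|\nabla\zeta|^2-\Lambda\zeta^2-4\langle\nabla\zeta,\nabla x^2\rangle+4\Lambda\zeta(3x^2+y)\\
+2m\Lambda\big((3x^2+y)^2-2x^4\big)+4m\big(6x^4+(2n-3)x^2-1\big).
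\end{multline*}

The volume form is proportional to $(1-x^2)^ndx$. So $x^2$ has mean $1/(2n+3)$ and $x^4$ has mean $3/((2n+3)(2n+5))$. The function $\xi=x^2-1/(2n+3)$ is an eigenfunction with eigenvalue $8(2n+3)$, and $\xi^2$ has mean $4(n+1)/((2n+3)^2(2n+5))$. The critical point has $y=-3/(2n+3)$ and $\zeta=p\xi$ for some $p\in\RR$. There the integral equals
$$\big(4(3n+5)p^2-16(n+3)p+96n^2\big)\|\xi\|^2 .$$
Its critical value in $p$ is
$$16\Big(6n^2-\frac{(n+3)^2}{3n+5}\Big)\|\xi\|^2,$$
which is positive for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, (3)]
By equivariance, the reduced flow preserves the eigenspaces of $A$. So we may assume that $A$ is diagonal, with entries
$$a_1\ge\dots\ge a_p>a_{p+1}=\dots=a_N .$$
Put $d_i=a_i-a_N$. The difference $Z_{ii}-Z_{NN}$ vanishes when $d_i=0$, and is therefore divisible by $d_i$. By Lemma \ref{jet}, for $i\le p$,
\begin{equation}\label{LV}
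(\log d_i)'=d_i-\frac2N\sum_{j=1}^pd_j+Q_i(d)+O(\varphi),
\end{equation}
where $Q_i$ is of class $C^2$ and vanishes to second order at $d=0$.

Suppose that $p>N/2$. Summing \eqref{LV} gives $(\log(d_1\cdots d_p))'\le C\varphi$ near the origin. Along a trajectory that tends to $0$ as $\sigma\to-\infty$, the function $\varphi$ decays exponentially and so is integrable. Hence $d_1\cdots d_p$ stays bounded away from zero as $\sigma\to-\infty$, a contradiction.

Suppose now that $1\le p\le N/2$. We claim that, near the origin,
\begin{equation}\label{grow}
(\log d_1)'\ge cd_1^2-C\varphi,\qquad c>0 .
\end{equation}
For odd $N$, the linear term of \eqref{LV} with $i=1$ is at least $d_1/N$, and the claim follows. For even $N$, this term is at least $\frac2N(d_1-d_{N/2})$. On the line $d_1=\dots=d_{N/2}$ we have $A=\frac12d_1A_*$, so $Q_1=\frac14\kappa d_1^2+O(d_1^3)$ there by Lemma \ref{jet}. In general, $Q_1$ differs from this by $O(d_1(d_1-d_{N/2}))$, which the linear term absorbs. This proves \eqref{grow}.

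Consequently, on the invariant cone $\{p\le N/2,\ \varphi\ge0\}$ we have
$$(\varphi+d_1)'\ge\tfrac14\varphi+cd_1^3$$
near the origin. On this cone, $\varphi+d_1$ is comparable to the distance from the origin. Thus every trajectory in the cone near $0$ tends to $0$ as $\sigma\to-\infty$. Every non-constant one meets a fixed level set $\varphi+d_1=\epsilon$ exactly once.

The part of this level set with $\varphi>0$, modulo $\Gamma$, is $\{\epsilon>d_1\ge\dots\ge d_{\lfloor N/2\rfloor}\ge0\}$. We identify it radially with the full chamber. The result now follows from Theorem \ref{reduce}.
\end{proof}

\begin{rem}\label{rem}
The same arguments apply with $\varphi=0$. The Type I ancient solutions on $\CP^{N-1}$ with backward limit $g_\FS$, other than the self-similar one, correspond to the simplex $1=d_1\ge\dots\ge d_{\lfloor N/2\rfloor}\ge0$. For odd $N$ this recovers the classification in \cite{Li}. Those on $\CP^{2n+1}$ with backward limit $g_Z$ correspond to the orbits of $\Sp(n+1)$ on the unit sphere of $E_Z$.
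\end{rem}

\begin{proof}[Proof of Corollary \ref{C}]
The factor $\Sp(1)$ acts trivially on $\RR$ and on $\cP$, hence on $E_J$ when $n\ge3$. Every element of $\cP$ is conjugate to a real diagonal matrix, which commutes with $\Sp(1)^{n+1}$. The matrices in (3) have a kernel of dimension at least $\lceil N/2\rceil$. The statements on symmetries therefore follow from Theorem \ref{B}.

Let $n=2$, and choose a point $(A_1,A_2,v)\in\cP\oplus\cP\oplus\HH^3$ as follows. The matrix $A_1$ is diagonal with distinct entries. The entries of $A_2$ in positions $(1,2)$, $(1,3)$, $(2,3)$ are $1$, $1$, $\mathbf i$. The vector is $v=(1,\mathbf j,0)$. An element of $\Sp(3)$ that fixes $A_1$ and $A_2$ has the form $u\,\mathrm{Id}$ with $u\in\U(1)$. If $uvq^{-1}=v$ for some $q\in\Sp(1)$, then $q=u=\pm1$. So the stabilizer in $\Sp(3)\Sp(1)$ is trivial. Hence this $24$-dimensional group acts freely on an open dense subset of the unit sphere $S^{40}\subset E_J$.

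One of the two fixed points in $S^{40}$ is the homogeneous solution that runs from $g_J$ to the round metric \cite{BKN,Sb}. Its fiber scale increases from $1/7$ to $1$, and all these metrics have positive sectional curvature \cite{VZ}. The solution given by a nearby point of $S^{40}$ stays close to $g_J$, up to scale, until it crosses the small sphere used in the proof of (1). By continuous dependence, it then stays close to the homogeneous solution until its curvature operator is positive. From then on it keeps positive curvature and shrinks to a round point \cite{BW}. The free orbits among these points form the required family, of dimension $40-24=16$.
\end{proof}

\end{document}
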